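# Knightian Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions of $m$ distinct goods among $n$ players, each of whom knows his value for every bundle only up to a multiplicative inaccuracy $\delta\in(0,1)$. Complementarities are unrestricted. We assume that each player's positive values lie within a factor $\Gamma$ of one another, while different players may have arbitrarily different values.

We prove that, for all fixed $\delta$ and $\Gamma$, some finite mechanism guarantees a fraction $1/\mathrm{polylog}(n)$ of the maximum social welfare in undominated strategies. The guarantee depends neither on the number of goods nor on the size of the valuations. Dominant-strategy mechanisms, by contrast, are confined to about $1/n$.

## 1 Introduction

This paper asks how much social welfare can be guaranteed when many distinct goods are sold to players who are unsure of their own valuations.

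### 1.1 Knightian Players and Many Goods

A Knightian player knows only a set of candidates for his valuation. He discards a strategy only when another is at least as good for every candidate (Bewley, 2002). Chiesa, Micali and Zhu (2011) settled single-good auctions for such players. Write
$$\kappa=\frac{1+\delta}{1-\delta}.$$
They showed that dominant strategies guarantee only about $1/n$ of the maximum social welfare. Undominated strategies guarantee $\kappa^{-2}$, and for large $n$ essentially no more.

Distinct goods raise a new difficulty. Suppose that a player would be content with any of several bundles, but cannot tell which he likes best. If he declares one more of them, he may receive it in place of a better one. So hiding acceptable bundles need not be dominated. Yet, under complementarities, a good allocation may be found only if many players disclose many bundles at once.

Selling everything as one lot avoids the difficulty, but guarantees only a fraction of order $1/n$. We ask whether much more is possible when the inaccuracy is a constant and the number of goods is arbitrary.

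### 1.2 Our Focus

The designer knows two parameters.

**Inaccuracy.** For each bundle, a player's largest and smallest candidate values differ by a factor of at most $\kappa$. The errors on different bundles may be unrelated.

**Spread.** A valuation has *spread* at most $\Gamma$ if its positive values lie within a factor $\Gamma$ of one another. Single-good and single-minded valuations have spread 1, as do the single-value, multi-minded valuations of Babaioff, Lavi and Pavlov (2009). The family of acceptable bundles is arbitrary and private.

### 1.3 Informal Discussion of the Result

**Theorem 1 (informal).** *For all numbers of players and goods, some finite mechanism guarantees, in undominated strategies, a fraction*
$$\frac{1}{(\kappa\,\Gamma\log n)^{O(1)}}$$
*of the maximum social welfare.*

Every valuation with values in $\{0,\dots,B\}$ has spread at most $B$. So for fixed $\delta$ and $B$, the guarantee is $1/\mathrm{polylog}(n)$ with no restriction on the valuations.

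**Significance.** We know of no earlier mechanism that guarantees more than $O(1/n)$ for arbitrarily many goods, even for spread 2 and a small constant $\delta$. Theorem 1 improves this loss exponentially, for every $\delta<1$. The polynomial dependence on $\kappa$ is necessary already for one good.

Moreover, every bad strategy is *strictly* dominated by a pure one, separately for each candidate valuation and each play of the opponents. The guarantee therefore holds even if a player believes that his value is correlated with what the others do.

**Q&A.**

- *Does the theorem cover all valuations?* Not usefully. The loss is polynomial in $\Gamma$, so for spread $n^{\Omega(1)}$ the bound may be worse than $1/n$. We leave unbounded spread open.
- *Is the mechanism practical?* No. It is the solution of an enormous linear program, and our exponent is large. Exponential communication is unavoidable for such a guarantee, even with exactly known 0/1 valuations (Nisan, 2002).
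- *Is participation voluntary?* Prices are nonnegative, and a player may abstain, receiving and paying nothing. We do not claim that every undominated strategy has nonnegative utility.

### 1.4 Two Techniques of Independent Interest

**The Revision Lemma.** A strategy will be a *list* of valuations, read as successive revisions of a report. We choose prices so that appending a correction always pays. Mechanism design then becomes an online problem. As one player revises his report, the mechanism must seldom take away a bundle that he still values, and it must achieve this for all players at once.

**The Ghost Lemma.** The natural remedy is to freeze each player's list at some point and ignore the bundles he adds later. Freezing too early destroys the good allocations, and refreezing too often is unaffordable. We let groups of excluded players choose the freezing points. A reversible Markov chain on strategy profiles shows that a large allocation survives. The argument uses only the order of points along a list, which is why the number of goods never enters.

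## 2 Prior Work with Knightian Players

Later work of Chiesa, Micali and Zhu uses an additive inaccuracy $\delta$. For $m$ identical goods with decreasing marginal values, the Vickrey mechanism loses at most $2m\delta$ in undominated strategies (2015). For distinct goods, the VCG mechanism can lose $(2^m-3)\delta$ (2014a). It loses only $2\min\{m,n\}\delta$ under the additional assumption that players choose pure regret-minimizing strategies (2014b). Babaioff, Lavi and Pavlov (2009) use undominated strategies for computational efficiency, with players who know their valuations exactly.

Several of our tools are borrowed.

- Chains of improving strategies appear in Jackson (1992) and in the Undominated Intersection Lemma of Chiesa, Micali and Zhu (2011).
- Prices defined by sums along paths go back to Rochet (1987).
- We create strict incentives with a rarely used branch, as do Abreu and Matsushima (1992) and Nissim, Smorodinsky and Tennenholtz (2012). Ours uses the scoring rule of Brier (1950).
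- Learning from excluded players is due to Goldberg, Hartline and Wright (2001), and was used for combinatorial auctions by Dobzinski, Nisan and Schapira (2006).
- Dualizing incentive constraints is standard; see Cai, Devanur and Weinberg (2016).
- Lemma 6.1 is a variant of the pinning lemma of Montanari (2008) and Raghavendra and Tan (2012).
- The comparison of exchangeable groups in Section 7 is in the spirit of the ghost samples of Vapnik and Chervonenkis (1971).

## 3 Combinatorial Knightian Auctions

**Contexts.** A *valuation* is a map $\theta:2^{[m]}\to\{0,\dots,B\}$ with $\theta(\emptyset)=0$. It need not be monotone. Its spread is at most $\Gamma\ge1$ if $\theta(S)\le\Gamma\theta(S')$ whenever $\theta(S')>0$.

A context in $\mathscr C_{n,m,B,\delta,\Gamma}$ gives each player $i$ a set $K_i$ of valuations of spread at most $\Gamma$, and a true valuation $\theta_i\in K_i$, such that
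$$\max_{\theta\in K_i}\theta(S)\le\kappa\min_{\theta\in K_i}\theta(S)\qquad\text{for all }S.$$
An allocation gives the players disjoint bundles $S_i$. Its social welfare is $\mathrm{SW}=\sum_i\theta_i(S_i)$, and $\mathrm{MSW}(\theta)$ is the maximum of this quantity.

**Mechanisms.** A mechanism gives each player a finite strategy set. It maps each strategy profile to a lottery over allocations and a profile of prices. Utility is expected value minus price.

**Dominance.** A strategy $s_i'$ *strictly dominates* $s_i$ if it yields strictly higher utility for every $\theta_i\in K_i$ and every $s_{-i}$. Let $\mathsf U_i(K_i)$ be the set of strategies that no pure strategy strictly dominates. It contains all weakly undominated strategies, so guarantees for $\mathsf U_i$ are the stronger ones.

**Notation.** Put $\Gamma'=\kappa^2\Gamma$ and $L=4\kappa^2\Gamma'$. The symbol $\mathrm{poly}$ denotes a positive quantity at most $C(L\log_2 2n)^C$ for an absolute constant $C$. It may change between occurrences.

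## 4 The Revision Lemma

A *report* is a valuation of spread at most $\Gamma'$. Fix an integer $H$. A *history*, or *node*, is a list of at most $H$ reports. Histories form a tree under the prefix order $\preceq$. We write $u^-$ for the parent of $u$, and $[u,v]$ for the path from $u$ to $v$, including both ends. The last report of $u$ is $c_u$, with $c_u=0$ for the empty history.

A *rule* $x$ maps each profile $s$ of histories to a lottery over allocations, giving nothing to players with empty histories. Let $x_i(s;S)$ be the probability that $i$ receives $S$. When we speak of the welfare of a rule, and of $\mathrm{MSW}(s)$, values are those of the last reports.

**Definition 4.1.** The *account* of player $i$ is
$$\mathrm{Acc}_i(s)=\sum_{\emptyset\ne u\preceq s_i}\ \sum_S\min\big\{\kappa^{-1}c_u(S)\Delta_u(S),\ \kappa\, c_u(S)\Delta_u(S)\big\},$$
where $\Delta_u(S)=x_i(u,s_{-i};S)-x_i(u^-,s_{-i};S)$. A rule is *solvent* if all accounts are nonnegative at all profiles.

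Thus, along his history, a player *buys* probability of $S$ at the rate $c_u(S)/\kappa$ and *sells* it at the rate $\kappa c_u(S)$. The account is the mechanism's net revenue from these trades. It is concave in $x$. Describing a change as a sale followed by a purchase can only underestimate it.

**Lemma 4.2 (Revision Lemma).** *Suppose that for every $H$ some solvent rule has expected welfare at least $\rho\,\mathrm{MSW}(s)$ at every profile $s$. Then some mechanism with nonnegative prices guarantees $\frac{\rho}{2\kappa^2}\mathrm{MSW}(\theta)$ at every profile in $\prod_i\mathsf U_i(K_i)$.*

*Proof.* Let $a=1/(2n2^mB)$ and $H>4B/a$. The strategies are the histories. With probability $1/2$, run the rule. Otherwise choose a player $i$ and a bundle $S$ uniformly, and give $S$ to $i$ with probability $c_{s_i}(S)/B$. Charge player $i$
$$\tfrac12\mathrm{Acc}_i(s)+\tfrac a2\|c_{s_i}\|_2^2+\tfrac a4\,\mathrm{length}(s_i).$$
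The second branch and the quadratic charge together contribute $\frac a2(\|\theta_i\|_2^2-\|\theta_i-c_{s_i}\|_2^2)$ to his utility.

A history of length $H$ costs more than $B$. It is therefore strictly dominated by the empty history, whose utility is 0.

Let the *box* of $K_i$ consist of the valuations lying, bundle by bundle, between the smallest and largest candidate values. If $c$ is in the box and $\theta\in K_i$, then
$$c/\kappa\le\theta\le\kappa c.\tag{4.1}$$
In particular $c$ has spread at most $\Gamma'$, so it is a report.

Suppose that $s_i$ is shorter than $H$ and $c_{s_i}$ is outside the box. Append the valuation $c$ obtained by moving each coordinate to the nearest value in the box. Fix any $\theta\in K_i$ and $s_{-i}$. By (4.1), the change in his value from the rule is at least the change in his account. By integrality, $\|\theta-c\|_2^2\le\|\theta-c_{s_i}\|_2^2-1$. So his utility rises by at least $a/2-a/4>0$.

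Hence every strategy in $\mathsf U_i(K_i)$ has its last report in the box. Applying (4.1) to both the realized and the maximum welfare gives the bound. ∎

We obtain a solvent rule by duality. Given finite nonnegative measures $\pi,\mu_1,\dots,\mu_n$ on profiles, define the *score* of a rule to be
$$\int \mathbb E[\mathrm{SW}]\,d\pi+\sum_i\int\mathrm{Acc}_i\,d\mu_i .$$
Let $\mathrm{val}$ be the largest score of any rule, solvent or not.

**Lemma 4.3.** *If $\mathrm{val}\ge\rho\int\mathrm{MSW}\,d\pi$ for all $\pi,\mu_1,\dots,\mu_n$, then some solvent rule has expected welfare at least $\rho\,\mathrm{MSW}(s)$ at every $s$.*

*Proof.* The rules form a compact convex set. We need finitely many continuous concave functions, namely $\mathbb E[\mathrm{SW}](s)-\rho\,\mathrm{MSW}(s)$ and $\mathrm{Acc}_i(s)$, to be nonnegative at once. By hypothesis, each convex combination of them is nonnegative at some rule. The minimax theorem gives the claim. ∎

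The rules below depend on auxiliary coins, independent of the profile. Their expected scores are lower bounds on $\mathrm{val}$. Only finitely many comparisons are made with any coin, so all coins may be taken finite-valued.

## 5 Rules at a Single Scale

In Sections 5–8 we fix $H$, the measures, and a scale $V>0$, and we assume that $\pi$ is a probability measure. The symbols $\Pr$ and $\mathbb E$ refer to $\pi$ and the coins.

Suppose that each player $i$ has a set of nodes, depending on the coins and on $s_{-i}$. The *$\mu$-count* of these nodes is the number of them on the history $s_i$, averaged over the coins, integrated against $\mu_i$, and summed over $i$.

### 5.1 Live Bundles

Let $\omega=V/(2\kappa\Gamma')$. The *level* of a node $u$ is $\max_Sc_u(S)$. The node is *active* if its level lies in $[V,2V)$, and *faint* if its level is below $\omega/\kappa$.

A bundle $S$ is *live* at $u$ if $u$ is not faint and $c_u(S)>0$. Let $\mathcal L(u)$ be the family of live bundles, and let $\mathcal L[u,v]=\bigcap_{w\in[u,v]}\mathcal L(w)$. The definitions and the bound on the spread give the following facts, per unit of probability.

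- **(F1)** A live bundle is worth at least $\omega/L$.
- **(F2)** Buying a live bundle at an active node adds at least $2\omega$ to the account.
- **(F3)** Selling any bundle at an active node subtracts at most $L\omega$.
- **(F4)** Selling a bundle that is not live subtracts at most $\omega$, and subtracts nothing unless the node is faint.

### 5.2 Refresh Rules

An *$R$-assignment* gives each of some players, the *winners*, a bundle and a number in $[R]$, so that bundles with the same number are disjoint. Fix an order on $R$-assignments in which those with more winners come first. Given a family of bundles for each player, the *selected* assignment is the first that gives every winner a bundle from his family. It has the following property.

- **(S)** If one player's family shrinks, the selected assignment changes only if his assigned bundle was removed. In particular, a loser remains a loser.

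A *refresh rule* has the following form.

1. Coins choose a set of *served* players.
2. Each served player has a set of active *refresh nodes*. His family is $\mathcal L[u,s_i]$, where $u$ is the last refresh node on $s_i$. It is empty if there is none.
3. Every unserved player enters with some family, possibly empty.
4. The rule computes the selected $R$-assignment and draws a number uniformly from $[R]$. The served winners with that number receive their bundles.

The sets of refresh nodes, and the families of unserved players, may depend only on the coins and the histories of unserved players. With $s_{-i}$ and the coins fixed, we say that $i$ *wins at* $v$ if he is a winner at the profile $(v,s_{-i})$.

**Lemma 5.1.** *A refresh rule has expected score at least*
$$\frac\omega R\Big(\frac{\mathrm{Win}}L+\mathrm{Buy}-L\cdot\mathrm{Sell}\Big).$$
*Here $\mathrm{Win}$ is the expected number of served winners. $\mathrm{Buy}$ is the $\mu$-count of refresh nodes at which the player wins. $\mathrm{Sell}$ is the $\mu$-count of refresh nodes at whose parent he wins.*

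*Proof.* The welfare term follows from (F1). For the account, fix $s_{-i}$ and the coins, and cut $s_i$ into stretches, each starting at a refresh node. All trades below have probability $1/R$.

Within a stretch, only $i$'s family changes, and it shrinks. By (S), if he loses at its start, he holds nothing throughout. If he wins at its start, he buys for at least $2\omega$. He then sells only bundles that have ceased to be live. These sales are free, except at a faint node. There his family becomes empty, so he makes at most one such sale, for at most $\omega$. Further purchases only help.

So each stretch that starts with a win contributes at least $\omega/R$. A bundle still held just before the next refresh node is sold there, which subtracts at most $L\omega/R$. ∎

## 6 The Density Lemma

We will repeatedly give up on some players and use their histories as information. A *stage* consists of:

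- a random set $N$ of remaining players, determined by coins;
- public information $I$, consisting of the coins tossed so far and the histories of some players outside $N$;
- for each $i\in N$, a family $\mathcal F_i$ determined by $(I,s_i)$.

A *contender* is a player in $N$ whose family is nonempty. The *size* $k$ of the stage is the expected number of contenders. We write $\nu_R$ for the expected number of winners in the selected $R$-assignment for the families $\mathcal F_i$.

Give the players of $N$ independent uniform labels in $\{1,\dots,J+1\}$. For $i\in N$, let $Y^i_j$ consist of $I$ and the names, labels and histories of all players other than $i$ with label at most $j$. Note that $Y_j^i$ does not involve $i$'s own label.

**Lemma 6.1.** *For each $i$, let $p_i\le r_i$ be finite measures on triples $(u,I,s_{N\setminus i})$, where $u$ is a node and $i\in N$. Extend them by the independent labels. Suppose that their total masses satisfy $\sum_i|p_i|=a>0$ and $\sum_i|r_i|\le Da$. Let $\lambda^i_j(u,Y^i_j)\in[0,1]$ be the ratio of the marginals of $p_i$ and $r_i$ on $(u,Y^i_j)$, with $0/0=0$. Then for some $0\le j<J$,*
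$$\sum_i\int|\lambda^i_{j+1}-\lambda^i_j|\,dr_i\le a\sqrt{2\ln D/J}.$$

*Proof.* Put $\Phi_j=\sum_i\int\ln(1/\lambda^i_j)\,dp_i\ge0$. Jensen's inequality gives $\Phi_0\le a\ln D$. So $\Phi_j-\Phi_{j+1}\le a\ln D/J$ for some $j<J$.

On triples $(i,u,Y^i_{j+1})$, the measures $p=\lambda_{j+1}r$ and $\lambda_jr$ both have mass $a$. The relative entropy of their normalizations is $(\Phi_j-\Phi_{j+1})/a$. Apply Pinsker's inequality. ∎

The next lemma lets us assume that almost all contenders can win together.

**Lemma 6.2 (Density Lemma).** *Suppose that a stage has $\nu_R=a\ge1/\mathrm{poly}$, and let $1/\mathrm{poly}\le\varepsilon\le1/2$. There is a stage with fewer players and more information, in which each family is either unchanged or emptied, and an integer $R'$, such that*
$$\nu'_{R'}\ge(1-\varepsilon)k'\qquad\text{and}\qquad \frac{k'}{R'}\ge\frac{a}{R\cdot\mathrm{poly}}.$$

*Proof.* Let $r_i$ be the law of $(s_i,I,s_{N\setminus i})$ on the event $i\in N$. Let $p_i$ be its restriction to the event that $i$ wins in the selected $R$-assignment. Then $\lambda_j^i$ is a conditional probability of winning, and we may take $D=n/a$.

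Put $b=\lceil\log_2(2n/a)\rceil$. Choose $J=\mathrm{poly}$ so that the bound in Lemma 6.1 is at most $\varepsilon a/(16b)$, and take $j$ from that lemma.

The expected sum of the $\lambda^i_j$ is $a$, and values at most $2^{-b}$ contribute at most $a/2$. So some dyadic interval $(q/2,q]$ contributes at least $a/(2b)$. Call $i$ *typical* if $\lambda^i_j$ lies in this interval. The expected number $k_0$ of typical players satisfies
$$qk_0\ge a/(2b).$$
The expected number of typical players with $\lambda^i_{j+1}<q/4$ is at most $\frac4q\cdot\frac{\varepsilon a}{16b}\le\varepsilon k_0/2$.

Let $N'$ be the players with label $j+1$. Form $I'$ by adding all labels and the histories of the players with label at most $j$. Keep the families of the typical players, and empty the others. A typical player has a nonempty family, so $k'=k_0/(J+1)$.

Given $(I',s_{N'})$, draw $t=\lceil(4/q)\ln(2/\varepsilon)\rceil$ independent samples from the conditional law of the old selected assignment. Each sample gives winners in $N'$ bundles from their actual old families. It makes $i\in N'$ a winner with probability $\lambda^i_{j+1}$. If this is at least $q/4$, then $i$ wins in some sample with probability at least $1-\varepsilon/2$.

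Restrict the samples to the new contenders, give them disjoint blocks of numbers, and keep one bundle per winner. This is an $R'$-assignment with $R'=tR$, and it has at least $(1-\varepsilon)k'$ winners in expectation. Finally,
$$\frac{k'}{R'}\ge\frac{a}{2b(J+1)\,qt\,R},\qquad qt\le5\ln(2/\varepsilon).\qquad∎$$

## 7 The Ghost Lemma

### 7.1 Stops for One Player

Put $\gamma=1/(4L)$. We first choose freezing points on one player's tree. They are rare enough to pay for themselves, yet frequent enough that every live bundle has a chance to survive.

**Lemma 7.1.** *Let $\sigma$ be a finite measure on the active nodes. There is a random set of nodes in the support of $\sigma$, called stops, and a random marker for each node $s$, which is either $\bot$ or a stop $w\preceq s$, with the following properties. Write $Q(s,w)$ for the probability that the marker of $s$ is the node $w$.*

**(a)** *$\sum_s\sigma(s)Q(s,w)\le\sigma(w)$ for every $w$.*

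**(b)** *$\sum_{s,w}\sigma(s)Q(s,w)\ge|\sigma|/2$.*

**(c)** *For every $w$ and every $S\in\mathcal L(w)$,*
$$\sum_s\sigma(s)Q(s,w)\,\mathbf 1\big[S\in\mathcal L[w,s]\big]\ge\gamma\sum_s\sigma(s)Q(s,w).$$

**(d)** *There is a way to allocate to this player alone so that his account at every history is at least $\omega/2$ times the number of stops on it.*

*Proof.* Let $\psi(h)=\min\{1,\max\{0,h/\gamma-1\}\}$ and $\Psi(h)=\int_0^h\psi$. For $w$ in the support of $\sigma$, choose a lottery $\beta_w$ on $\mathcal L(w)$ that minimizes
$$\sum_{s\succeq w}\sigma(s)\Psi(h_w(s)),\qquad\text{where }h_w(s)=\beta_w(\mathcal L[w,s]).$$
Put $t(w)=\sum_{s\succeq w}\sigma(s)\psi(h_w(s))$. Since $h_w(w)=1$, we have $t(w)\ge\sigma(w)$.

Moving $\beta_w$ toward any $S\in\mathcal L(w)$ cannot decrease the objective. As $\psi$ vanishes below $\gamma$, this gives
$$\sum_{s\succeq w}\sigma(s)\psi(h_w(s))\,\mathbf 1\big[S\in\mathcal L[w,s]\big]\ \ge\ \sum_{s\succeq w}\sigma(s)\psi(h_w(s))\,h_w(s)\ \ge\ \gamma\,t(w).\tag{7.1}$$

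We now place tokens, going down the tree. A token at $w$ draws $\zeta$ uniformly from $[\gamma,2\gamma]$, and is *valid* at the nodes $s\succeq w$ with $h_w(s)>\zeta$. It is valid at $s$ with probability $\psi(h_w(s))$. Once invalid, it stays invalid further down.

If $\sigma(w)>0$ and no earlier token is valid at $w$, place a token at $w$ with probability $\sigma(w)/t(w)$. The stops are the nodes with tokens. At most one token is valid at any node $s$. The marker of $s$ is the location of that token, or $\bot$ if there is none.

Let $f(w)$ be the probability that no earlier token is valid at $w$. For $s\succeq w$,
$$Q(s,w)=f(w)\frac{\sigma(w)}{t(w)}\psi(h_w(s)),\qquad\text{so}\qquad\sum_s\sigma(s)Q(s,w)=f(w)\sigma(w).$$
This gives (a), and (7.1) gives (c). The sum in (b) equals $\sum_wf(w)\sigma(w)$. It is also at least $\sum_s(1-f(s))\sigma(s)$. Adding these two statements gives (b).

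For (d), let the player buy $\beta_w$ at each stop $w$, for at least $2\omega$. He sells each bundle when it ceases to be live, for at most $\omega$ in total. At the next stop he sells the remainder. Its probability is at most $2\gamma$, so this subtracts at most $2\gamma L\omega=\omega/2$. ∎

### 7.2 Stops Chosen by Excluded Players

**Lemma 7.2 (Ghost Lemma).** *Consider a stage with $\nu_R\ge\frac{21}{22}k$, in which every contender is at an active node and has $\mathcal F_i=\mathcal L(s_i)$. There is a stage with fewer players and more information $I'$ such that:*

1. *$I'$ determines a set of active nodes, called ticks, for each remaining player. Their $\mu$-count is at most $n\cdot\mathrm{poly}\cdot\mathrm{val}/\omega$.*
2. *Every new contender is at an active node and has family $\mathcal L[\ell_i,s_i]$, where $\ell_i$ is the last tick on $s_i$.*
3. *$\nu'_R\ge k/\mathrm{poly}$.*

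*Proof.* Assume $k>0$, and let $M=\lceil100/\gamma^2\rceil$. Split $N$ into groups $T,G_1,\dots,G_M$ by independent uniform choices. The expected number of contenders in $T$ is $k_T=k/(M+1)$.

For a player $i$ and a pair $y=(G,s_G)$ with $G\subseteq N\setminus\{i\}$, put
$$\sigma^y_i(u)=\Pr[\,s_i=u\text{ and }i\text{ is a contender}\mid I,s_G\,].$$
This is taken to be 0 if the condition has probability 0. Let $Q^y_i$ be the kernel that Lemma 7.1 gives for this measure.

**The ticks.** For each $i\in T$ and $l\in[M]$, run Lemma 7.1 with $y=(G_l,s_{G_l})$ and independent coins. The ticks of $i$ are all the resulting stops.

The new stage has player set $T$. Its information adds the groups, these coins, and the histories of $G_1,\dots,G_M$. An old contender with a tick on his history gets the family $\mathcal L[\ell_i,s_i]$. Everyone else gets the empty family. Thus (2) holds.

By Lemma 7.1(d), the stops of one pair $(i,l)$ have $\mu$-count at most $2\,\mathrm{val}/\omega$. Summing over the pairs gives (1).

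**The ghost profile.** To prove (3), we run a Markov chain on profiles $(w_i)_{i\in T}$ for one unit of time, starting from $s_T$. Each player has an independent Poisson clock of rate 1. When $i$'s clock rings, nothing happens unless he is a contender at $w_i$. If he is, put $y=(T\setminus i,w_{T\setminus i})$ and toss a fair coin.

- On heads, draw a marker $z$ from $Q^y_i(w_i,\cdot)$. If $z\neq\bot$, player $i$ *retreats* to $z$. This includes the case $z=w_i$.
- On tails, move him to each node $s$ with probability $\sigma^y_i(s)Q^y_i(s,w_i)/\sigma^y_i(w_i)$, and otherwise leave him in place. These probabilities sum to at most 1 by Lemma 7.1(a).

Each update is reversible for the law of $s_T$ given $(I,T)$, and contenders remain contenders. So the final profile, the *ghost*, has that same law. Consider the selected $R$-assignment for the old families of $T$ at the ghost. In expectation, at most $k_T/22$ contenders lose in it.

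Say that $i$ *succeeds* if his clock rings exactly once, he then retreats to some $z$, and he wins in the ghost's assignment with a bundle in $\mathcal L[z,s_i]$.

By stationarity and Lemma 7.1(b), the expected number of players who have one ring and retreat is at least $k_T/(4e)\ge k_T/11$. In expectation, at least $k_T/22$ of them win.

Condition on the time of $i$'s only ring and on the profile $(z,y)$ just after his retreat. The old node $s_i$ has law proportional to $\sigma^y_i(\cdot)Q^y_i(\cdot,z)$, and it is independent of the rest of the chain. The bundle that he wins lies in $\mathcal L(z)$. So Lemma 7.1(c) shows that
$$\mathbb E[\text{number of successes}]\ge\gamma k_T/22.\tag{7.2}$$

**Comparing markers.** It remains to show that $z\preceq\ell_i$ for many successful players. Consider the events "$i\in T$ is a contender, his clock rings exactly once, and his coin is heads". Their probabilities sum to $k_T/(2e)$. Let $\hat P$ be the normalized sum of these restricted measures, so that $i$ is now random. By (7.2),
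$$\bar g:=\hat P[i\text{ succeeds}]\ge\gamma/5.$$

Let $\tau$ be the time of the ring, and put $\Xi=(I,T,i,s_i,\tau)$. Let $y^t$ be the state of the other players in $T$ at time $t$. Given $\Xi$, the process $(y^t)_{t\le\tau}$ is a stationary reversible Markov chain. Hence $y^0$ and $y^\tau$ are independent and identically distributed given $\Xi$ and $y^{\tau/2}$.

Let $z$ be the marker drawn at the ring. Draw a further marker $z^0$ from $Q^{y^0}_i(s_i,\cdot)$ with fresh coins. Let $g(y^\tau,z)\in[0,1]$ be the conditional probability of success given $(\Xi,y^\tau,z)$. It vanishes when $z=\bot$. Conditional independence and Jensen's inequality give
$$\hat{\mathbb E}\big[g(y^\tau,z)\,g(y^0,z^0)\big]\ge\bar g^{\,2}.$$
Both markers lie on the history $s_i$, so they are comparable if we regard $\bot$ as the earliest. The two pairs are exchangeable given $\Xi$. Therefore
$$\hat{\mathbb E}\big[g(y^\tau,z)\,\mathbf 1[z\preceq z^0]\big]\ge\bar g^{\,2}/2\ge\gamma^2/50.\tag{7.3}$$

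Let $z_l$ be the marker of $s_i$ in the run for $G_l$ that produced the ticks. Under $\hat P$, given $(I,s,i)$, the sets $T\setminus i,G_1,\dots,G_M$ are exchangeable. So are the markers $z^0,z_1,\dots,z_M$. Thus $z^0$ is strictly later than every $z_l$ with probability at most $1/(M+1)\le\gamma^2/100$. Outside that event, $\bot\ne z\preceq z^0$ implies $z\preceq\ell_i$.

Given $(\Xi,y^\tau,z)$, success is independent of the ticks. So (7.3) yields
$$\hat P[i\text{ succeeds and }z\preceq\ell_i]\ge\gamma^2/100.$$
For such a player, the ghost's bundle lies in $\mathcal L[z,s_i]\subseteq\mathcal L[\ell_i,s_i]$. Restricting the ghost's assignment to these players gives $\nu'_R\ge\gamma^2k_T/(200e)$. ∎

## 8 The Slow-Clock Lemma

Refreshing at every tick may still be unaffordable by a factor polynomial in $n$. We therefore refresh at a random subset of the ticks. If the bundles of slowly refreshed players survive, they yield welfare. If they die, the accounts profit. If they die only at the last moment, those deaths tell us when to refresh.

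**Lemma 8.1 (Slow-Clock Lemma).** *Let $\varepsilon=1/(20L)$. Consider a stage with $k\ge1/\mathrm{poly}$ and $\nu_R\ge(1-\varepsilon)k$. Suppose that $I$ determines active ticks of $\mu$-count at most $n^2\mathrm{poly}$, and that every contender is at an active node and has family $\mathcal L[\ell_i,s_i]$. Then*
$$\mathrm{val}\ge\frac{\omega k}{R\cdot\mathrm{poly}}.$$

*Proof.* **The clock.** Put $F=40L^3$. We define two measures on triples $(u,I,s_{N\setminus i})$.

- Let $p_i$ be the law of $(\ell_i,I,s_{N\setminus i})$ on the event that $i$ is a contender.
- Let $\Lambda_i$ give $(u,I,s_{N\setminus i})$ the measure, under $\mu_i$ and the coins, of the event that $I$ and $s_{N\setminus i}$ take these values, $i\in N$, and $u$ is a tick on $s_i$.

Apply Lemma 6.1 to $p_i$ and $r_i=p_i+F\Lambda_i$. Here $a=k$ and $\ln D\le\mathrm{poly}$, so some $J=\mathrm{poly}$ makes the bound at most $\varepsilon k$. Write $\lambda=\lambda^i_j(u,Y^i_j)$. For all functions $\phi_i(u,Y^i_{j+1})\in[0,1]$, the lemma gives
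$$\Big|\sum_i\int(1-\lambda)\phi_i\,dp_i-F\sum_i\int\lambda\phi_i\,d\Lambda_i\Big|\le\varepsilon k.\tag{8.1}$$
Since $\sum_i\int\lambda\,dr_i=k$, we also have
$$\sum_i\int\lambda\,d\Lambda_i\le k/F.\tag{8.2}$$

**The first rule.** A fair coin makes each player with label $j+1$ either served or *silent*. A served player makes each tick $u$ a refresh node independently with probability $\lambda$. A silent player is unserved and enters with $\mathcal F_i$. All other players have empty families.

For any $i\in N$, we may ask what would happen if his label were $j+1$ and he were served, or silent. The answer does not involve his actual label. Summing over all of $N$, define:

- $W$, the expected number of players who would win if served;
- $X$, the expected number who would win if silent;
- $b$, the $\mu$-count of refresh nodes at which the player would win if served;
- $d$, the $\mu$-count of refresh nodes at whose parent he would win if served;
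- $Z$, the expected number of contenders who, if served, would have a drop in $[\ell_i,s_i]$.

Here a *drop* is a node, not a refresh node, at which the player loses although he wins at its parent. By (S), no history has more drops than refresh nodes.

The first rule has $(\mathrm{Win},\mathrm{Buy},\mathrm{Sell})=(W,b,d)/(2(J+1))$. The selected assignment of the stage, restricted to the silent players, is available to this rule. Hence
$$W+X\ge(1-\varepsilon)k.\tag{8.3}$$

Let $\phi^+_i(u,Y^i_{j+1})$ be the probability, over the new coins, that $i$ would win with the family $\mathcal L(u)$. Let $\phi^-_i(u,Y^i_{j+1})$ be the probability that, if served, he would win at $u^-$. Neither event involves his coin at $u$, so
$$b=\sum_i\int\lambda\phi_i^+\,d\Lambda_i,\qquad d=\sum_i\int\lambda\phi_i^-\,d\Lambda_i.$$

Consider a player who would win if silent. If his coin at $\ell_i$ calls for a refresh, then he has the same family when served, and wins. In any case, by (S), he would win with the larger family $\mathcal L(\ell_i)$. Thus (8.1) gives
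$$X\le W+\sum_i\int(1-\lambda)\phi^+_i\,dp_i\le W+Fb+\varepsilon k.\tag{8.4}$$

Next consider a served contender who wins at the parent of $\ell_i$ and does not refresh at $\ell_i$. Either he wins at $s_i$, or he has a drop in $[\ell_i,s_i]$. Thus (8.1) gives
$$Fd\le\sum_i\int(1-\lambda)\phi^-_i\,dp_i+\varepsilon k\le W+Z+\varepsilon k.\tag{8.5}$$

**Case 1: $W\le2\varepsilon k$ and $Z\le2\varepsilon k$.** By (8.3)–(8.5) and $L\ge4$,
$$F(b-Ld)\ge(1-2\varepsilon)k-2W-L(W+Z+\varepsilon k)\ge(1-6\varepsilon-5L\varepsilon)k\ge k/2.$$
Lemma 5.1, applied to the first rule, gives the conclusion.

**Case 2: $W>2\varepsilon k$.** By (8.2), $d\le k/F$. Hence
$$\frac WL-Ld\ge\frac k{10L^2}-\frac k{40L^2},$$
and the first rule again suffices.

**Case 3: $Z>2\varepsilon k$.** We use a second rule. It serves the players with label $j+2$, and gives all others empty families.

For each served player, compute the drops that he would have in the first rule. Their locations in his tree depend only on $I$, the coins, and the histories of players with label at most $j+1$. On each history, his new refresh nodes are the first active nodes at or after these drops.

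There are no more new refresh nodes on a history than drops. So (8.2) gives $\mathrm{Sell}\le k/(F(J+1))$.

Suppose that a contender has a drop in $[\ell_i,s_i]$. Since $s_i$ is active, his last new refresh node also lies in $[\ell_i,s_i]$. His new family therefore contains $\mathcal F_i$. In expectation, all but $\varepsilon k$ contenders win in the selected assignment of the stage. Hence $\mathrm{Win}\ge(Z-\varepsilon k)/(J+1)$, and
$$\frac{\mathrm{Win}}L-L\cdot\mathrm{Sell}\ge\frac1{J+1}\Big(\frac k{20L^2}-\frac k{40L^2}\Big).$$
Lemma 5.1 completes the proof. ∎

## 9 Formal Statement and Proof of Theorem 1

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For all $n,m,B\ge1$, $\delta\in(0,1)$ and $\Gamma\ge1$, there is a finite mechanism with nonnegative prices such that, for every context in $\mathscr C_{n,m,B,\delta,\Gamma}$ and every $s\in\prod_i\mathsf U_i(K_i)$,*
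$$\mathbb E[\mathrm{SW}]\ \ge\ c\,\Big(\frac{1+\delta}{1-\delta}\cdot\Gamma\cdot\log_2 2n\Big)^{-C}\,\mathrm{MSW}(\theta).$$

By Lemmas 4.2 and 4.3, it suffices to show that
$$\mathrm{val}\ge\frac1{\mathrm{poly}}\int\mathrm{MSW}\,d\pi\tag{9.1}$$
for every $H$ and all measures $\pi,\mu_1,\dots,\mu_n$.

### 9.1 One Scale

Let $N_V(s)$ be the largest number of players who are active at scale $V$ and can be given disjoint live bundles.

**Lemma 9.1.** *For any set of at most $n$ players, any measures, and any $V>0$, we have $\mathrm{val}\ge V\int N_V\,d\pi/\mathrm{poly}$.*

*Proof.* Deleting from $\pi$ the profiles with $N_V=0$ can only lower $\mathrm{val}$. If nothing remains, the empty allocation suffices. Otherwise, scale all measures by a common factor so that $\pi$ is a probability measure. Then $P=\mathbb E[N_V]$ lies in $[1,n]$. Since $\omega\ge V/L$, we may assume that $\mathrm{val}<\omega P\le\omega n$.

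Start with all players and no public information. Give the active players the families $\mathcal L(s_i)$, and the others empty families. Then $\nu_1=P$. Apply, in order:

1. the Density Lemma with $\varepsilon=1/22$;
2. the Ghost Lemma, whose ticks have $\mu$-count at most $n^2\mathrm{poly}$;
3. the Density Lemma with $\varepsilon=1/(20L)$.

Each step lowers $\nu_R/R$ by a factor of at most $\mathrm{poly}$. In particular, the lower bounds required by the successive lemmas hold. The last stage satisfies the hypotheses of the Slow-Clock Lemma, with $k/R\ge P/\mathrm{poly}$. So $\mathrm{val}\ge\omega P/\mathrm{poly}$. ∎

### 9.2 All Scales

At a profile $s$, let $v_1\ge v_2$ be the two highest levels, with $v_2=0$ if $n=1$. Call the profile *lopsided* if $v_1>nLv_2$. We bound the contributions of the two kinds of profile separately.

**Lopsided profiles.** For player $i$, let $p$ be the highest level among the others, or 0 if there are none. Along his history, switch him on when his level exceeds $nLp$, and off when it is at most $p$. While on, he holds a bundle of positive value, which is replaced whenever its value falls to zero. At most one player is on at any profile, so this is a rule.

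Each period of being on starts with a purchase for at least $nLp/(\kappa\Gamma')\ge\kappa p$. It ends, if at all, with a sale for at most $\kappa p$. Replacements subtract nothing. So the rule is solvent.

At a lopsided profile, its welfare is at least $v_1/\Gamma'$, while $\mathrm{MSW}\le2v_1$. Therefore
$$\mathrm{val}\ge\frac1{2\Gamma'}\int_{\text{lopsided}}\mathrm{MSW}\,d\pi.\tag{9.2}$$

**Other profiles.** Put each player in a set $E$ independently with probability $1/2$, and let $v_E$ be the highest level in $E$. Call $V$ *eligible* if it is a power of two in $[v_E/(8n),\,nLv_E]$. There are at most $\mathrm{poly}$ eligible scales.

For each $E$ and each value of $s_E$, restrict all measures to that value. Apply Lemma 9.1 to the players outside $E$, at the best eligible scale if there is one. Give nothing to $E$. The resulting rules combine into one rule, and their scores add. Hence
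$$\mathrm{val}\ge\frac1{\mathrm{poly}}\int\mathbb E_E\Big[\sum_{V\text{ eligible}}V\,N_V(s_{-E})\Big]d\pi.\tag{9.3}$$

Fix a profile that is not lopsided and has $v_1>0$. Let $i_2$ be the player ranked second by level. Some allocation to the players other than $i_2$ has welfare at least
$$\max\{\mathrm{MSW}-v_1,\ v_1\}\ge\mathrm{MSW}/2.$$
Remove from it the players whose level is below $v_1/(4n)$, and those whose bundle has value zero. At least $\mathrm{MSW}/4$ remains.

For each remaining player $i$, the event that $i_2\in E$ and $i\notin E$ has probability $1/4$. On this event $v_2\le v_E\le v_1\le nLv_E$. So $i$ is active at an eligible scale $V$, where his bundle is live and worth less than $2V$. The integrand in (9.3) is therefore at least $\mathrm{MSW}/32$.

Averaging (9.2) and (9.3) proves (9.1), and with it Theorem 1. ∎

## 10 Conclusions

For bounded spread, Knightian uncertainty of any fixed size costs only a polylogarithmic factor in social welfare, however many goods there are and however they complement one another. The mechanism obtains this by letting players revise their reports and pricing each revision.

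Two questions remain. The first is whether the loss can be made independent of $n$, as it is for a single good. The second is whether the bound on the spread can be removed. Our proof relies on it in Lemma 5.1, where replacing a bundle that is no longer live is essentially free. If values can decay gradually past the threshold for being live, each replacement has a cost, and we do not know how to bound their number.
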